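# Adaptation in two habitats: a Lyapunov functional and global convergence to the evolutionary equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection–mutation–migration system for a population that lives in two habitats and competes within each. The system has no comparison principle. We construct a functional on pairs of individuals which increases along solutions, up to an error of the order of the mutational variance. For small mutations we deduce that every solution approaches the evolutionarily stable state. If that state is nondegenerate, there is a unique positive equilibrium and it attracts every solution. We also derive the time-dependent constrained Hamilton–Jacobi limit. No symmetry between the habitats and no concavity of the fitness functions is assumed.

## 1. Introduction

### The model

Let $u=(u_1,u_2)$ be the densities of the phenotype $x\in\mathbb R^d$ in two habitats. We consider

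$$
\partial_tu=\varepsilon^2\Delta u+\big(A(x)-a(t)\big)u,\qquad A(x)=\begin{pmatrix}r_1(x)&m\\ m&r_2(x)\end{pmatrix},\qquad a_i=\kappa_iN_i,\quad N_i=\int u_i\,dx, \tag{1}
$$

with $m,\kappa_1,\kappa_2>0$ and $0<\varepsilon\le1$. In matrix expressions, a vector such as $a$ stands for the corresponding diagonal matrix. Squares of vectors are taken componentwise.

Arbitrary positive migration rates $\delta_{12},\delta_{21}$ reduce to (1), with $m=\sqrt{\delta_{12}\delta_{21}}$, by absorbing emigration into $r_i$ and rescaling $u_2$. We assume throughout that

$$
r_i\in C^2(\mathbb R^d),\qquad D^2r_i\text{ is bounded},\qquad r_i(x)\le C-c|x|^2 .
$$

A *solution* always has nonnegative, nonzero initial data in $L^1$.

### Previous results

Hamel, Lavigne and Roques [1] characterized persistence in the linear model by a principal eigenvalue $\lambda$; see [2] for more habitats. They treated the nonlinear model (1) for mirror-symmetric habitats and mirror-symmetric initial data, and conjectured that $N_i(t)\to-\lambda$. Under those symmetries $a_1\equiv a_2$, and (1) reduces to a linear equation. Without them this reduction is unavailable [1, Remark 2.2].

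Mirrahimi [3, 4] and Mirrahimi and Gandon [5] described the *stationary* solutions as $\varepsilon\to0$. For quadratic $r_i$ and $d=1$, these converge to a unique evolutionarily stable state (ESS) [4]. Mirrahimi [3] asked whether this describes the large-time behaviour of (1). She tested this numerically and left the time-dependent theory open.

Results on the dynamics exist in related settings:

- two competing types in space [6, 7];
- trait-structured populations without migration [11];
- the time-dependent Hamilton–Jacobi limit in one habitat [8], with several resources [9], and for a dispersal model under convexity assumptions [10].

To my knowledge, uniqueness of the equilibrium, convergence to it, and the time-dependent Hamilton–Jacobi limit were all open for (1), even for quadratic $r_i$ and small $\varepsilon$.

### New results

Let $W(x,a)$ be the largest eigenvalue of $A(x)-a$, with positive unit eigenvector $e(x,a)$. The function $W$ is convex in $a$, and $\nabla_aW=-e^2$. For $\Gamma\subset\mathbb R^d$ define

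$$
F(a)=\frac{a_1^3}{\kappa_1^2}+\frac{a_2^3}{\kappa_2^2},\qquad a^\Gamma=\operatorname{argmin}\big\{F(a):\ a\in[0,\infty)^2,\ W(\cdot,a)\le0\text{ on }\Gamma\big\}.
$$

The minimizer is unique by strict convexity. We assume $\max W(\cdot,0)>0$. Otherwise $\varepsilon^2\Delta+A$ has negative spectrum and every solution dies out. Put

$$
a^*=a^{\mathbb R^d},\quad n_i=a_i^*/\kappa_i,\quad W_*=W(\cdot,a^*)\le 0,\quad e(x)=e(x,a^*),\quad \Gamma_*=\{W_*=0\}.
$$

By Lemma 4 below, $n=\sum_k\mu_ke(x^k)$ for one or two points $x^k\in\Gamma_*$ and weights $\mu_k\geq 0$. The measure $\sum_k\mu_ke(x^k)\delta_{x^k}$ is an equilibrium for $\varepsilon=0$ that no trait can invade, that is, an ESS. We call it *nondegenerate* if the following holds.

**(ND)** $\Gamma_*$ consists of one or two points $x^k$, the vectors $e^k=e(x^k)$ are linearly independent, every $\mu_k$ is positive, and every $D^2W_*(x^k)$ is negative definite.

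**Theorem 1.** *There are $\varepsilon_0,C>0$, independent of the initial data, such that the following hold for $\varepsilon\le\varepsilon_0$.*

*(a) Every solution satisfies*

$$
\limsup_{t\to\infty}\Big(|N(t)-n|^2+\int|W_*|\,|u(t)|\,dx\Big)\le C\sqrt\varepsilon .
$$

*(b) Under (ND), system (1) has exactly one nonzero nonnegative steady state $\varphi^\varepsilon$, and every solution converges to $\varphi^\varepsilon$ in $L^1$ as $t\to\infty$.*

For Fisher's geometric model, (ND) can be checked explicitly.

**Corollary 2.** *Let $r_i(x)=\bar r_i-g_i|x-O_i|^2$ with $g_i>0$ and $|O_1-O_2|=2\theta$. Then Theorem 1(b) applies, except possibly when $\theta>0$, $\nu:=m^2/(4\theta^2g_1g_2)\le\theta^2$, and*

$$
m\kappa_1(\bar r_2+g_2\nu)=2g_1\kappa_2\,\theta\big(\theta\pm\sqrt{\theta^2-\nu}\big)(\bar r_1+g_1\nu). \tag{2}
$$

*In the model of [1], with migration rate $\delta$ and habitat difference $m_D$, the only exception is $\delta=m_D/2$. For all other values and small mutation parameter, $N_1(t),N_2(t)\to-\lambda$ for all initial data, symmetric or not.*

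The next theorem describes the dynamics on the evolutionary time scale $\tau=\varepsilon t$. It allows any number of phenotypic peaks.

**Theorem 3.** *Let $u_i^\varepsilon(0)=\exp(U_i^{0,\varepsilon}/\varepsilon)$ have uniformly bounded mass. Assume $U_i^{0,\varepsilon}\le C-c|x|$, and $U_i^{0,\varepsilon}\to U^0\in C(\mathbb R^d)$ locally uniformly. Suppose $U^0(x_0)=0<W(x_0,0)$ for some $x_0$. Then, along a subsequence,*

$$
a^\varepsilon(\tau/\varepsilon)\to a(\tau)\ \text{ for a.e. }\tau,\qquad \varepsilon\log u_i^\varepsilon(\tau/\varepsilon,x)\to U(\tau,x)\ \text{ locally uniformly}.
$$

*The limit $U$ is the variational (Lax–Oleinik) solution of*

$$
\partial_\tau U=|\nabla U|^2+W(x,a(\tau)),\qquad U(0)=U^0,
$$

*and $\max_xU(\tau,x)=0$. Outside a null set of times, $a(\tau)=a^{\{U(\tau,\cdot)=0\}}$, the quantity $F(a(\tau))=\kappa_1N_1^3+\kappa_2N_2^3$ is nondecreasing, and $a(\tau)\to a^*$ as $\tau\to\infty$.*

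The minimization of $F$ is analogous to MacArthur's principle [12]. Closing the Hamilton–Jacobi equation by the stable state on $\{U=0\}$ follows the idea of [9]. The main new ingredient is the Lyapunov functional of Section 3. Nothing is claimed here for large $\varepsilon$ or for more than two habitats.

## 2. Preliminaries

**Lemma 4.** *The set $\Gamma_*$ is nonempty, and $n$ is a nonzero element of the convex cone generated by $\{e(x):x\in\Gamma_*\}$. In particular $n_1,n_2>0$.*

*Proof.* We have $a^*\ne0$. If the compact set $\Gamma_*$ were empty, $(1-t)a^*$ would be admissible for small $t>0$, contradicting minimality.

Suppose $n$ is outside the cone. After exchanging the habitats if necessary, there is $L$ with $e_1^2/e_2^2<L<n_1^2/n_2^2\le\infty$ on $\Gamma_*$. Recall that $\nabla_aW=-e^2$ and $\nabla F(a^*)=3n^2$. For small $t>0$, the point $a^*+t(-1,L)$ is therefore admissible and has smaller $F$, a contradiction. ∎

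Standard semigroup theory gives a unique global solution of (1) in $L^1$. It is positive and classical for $t>0$. The sum $S=u_1+u_2$ satisfies

$$
\partial_tS\le\varepsilon^2\Delta S+(C_0-c|x|^2)S,\qquad \frac d{dt}\int S\le C_0\int S-c\Big(\int S\Big)^2. \tag{3}
$$

For fixed $\varepsilon$, Mehler's formula and interior estimates give Gaussian decay in $x$ of $u$ and its derivatives, uniformly for $t\ge t_0>0$. This justifies the integrations below. It also shows that time translates of a solution are precompact.

Write $\langle x\rangle^2=1+|x|^2$ and $\mathrm{err}(t)=\varepsilon^2+e^{-t}$. Given $R$ and $K$, call $x$ *good* at time $t$ if $|x|\le R$ and $K^{-1}\le u_2(t,x)/u_1(t,x)\le K$. Otherwise call it *bad*.

**Lemma 5.** *For each $M_0$ there are $R,K,C$, independent of $\varepsilon$, such that $\int\langle x\rangle^4S(0)\le M_0$ implies*

$$
\int\langle x\rangle^4S(t)\le C,\qquad \int_{\rm bad}\langle x\rangle^4S(t)\le C\,\mathrm{err}(t).
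$$

*For a suitable $M_0$, independent of $\varepsilon$, every solution satisfies $\int\langle x\rangle^4S(t)\le M_0$ for all large $t$.*

*Proof.* By (3), the mass is bounded, and eventually bounded independently of the data. Take a smooth $\psi\ge0$ that vanishes on $B_{R-1}$ and equals $\langle x\rangle^4$ outside $B_R$. For large $R$, (3) gives

$$
\frac d{dt}\int\psi S\le-2\int\psi S+C\varepsilon^2 .
$$

This proves the moment bounds and controls the region $|x|>R$.

Let $z=u_2-\frac K2u_1$ with $K\ge2$. On $\{z>0\}$,

$$
(\partial_t-\varepsilon^2\Delta)z\le(C\langle x\rangle^2-Km/2)\,u_2\le-z+C\psi S
$$

if $K$ is large. Kato's inequality gives $\int z_+\le C\,\mathrm{err}(t)$. Finally, $S\le4z_+$ on $\{u_2>Ku_1\}$. The set $\{u_1>Ku_2\}$ is treated in the same way. ∎

Fix such constants. Fix also a box $\mathcal B=[0,a_{\max}]^2$ such that $a^*$ and all $a(t)$ lie in $[0,a_{\max}-1]^2$. From now on, $c$ and $C$ denote positive constants independent of $\varepsilon$.

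## 3. The Lyapunov functional

### 3.1 An inequality for two phenotypes

Let $I=[s_-,1-s_-]$, where $0<s_-\le(1+K^2)^{-1}$ is fixed in Lemma 6. Choose a smooth $\zeta:\mathbb R\to(0,1)$ with $\zeta(s)=s$ on $I$, with $0\le\zeta'\le1$, and with $\zeta'$ compactly supported.

For $x,y\in\mathbb R^d$ and $s\in(0,1)$, set

$$
p=\frac{r_1(x)-r_1(y)}2,\qquad h=p-\frac{r_2(x)-r_2(y)}2,\qquad m_s=\frac m{\sqrt{s(1-s)}},
$$

$$
\rho(s)=\sqrt{h^2+m_s^2},\qquad q(s)=p-hs,\qquad j(s)=\int_s^{\zeta(p/h)}\frac{h^2}{\rho(\sigma)}\,d\sigma ,
$$

with $j=0$ if $h=0$. For $s\in I$ we have $|\zeta(p/h)-s|\le|p/h-s|$. Hence

$$
|j(s)|\le\vartheta\,|q(s)|\quad(s\in I),\qquad \vartheta:=\frac{|h|}{\sqrt{h^2+4m^2}}<1. \tag{4}
$$

Define $b=b(x,y,s)\in\mathbb R^2$ by

$$
b_1=\frac{r_1(x)+r_1(y)}2+s\rho+j,\qquad b_2=\frac{r_2(x)+r_2(y)}2+(1-s)\rho-j .
$$

For $P\in(0,\infty)^2$ put

$$
\Theta(x,y,P)=\min_{s\in I}\ b(x,y,s)\cdot P .
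$$

This function is concave and homogeneous of degree one in $P$. Differentiation gives

$$
\partial_sb=\frac{m^2}{2\rho\,s^2(1-s)^2}\,\big(s,\,-(1-s)\big).
$$

So the unique minimizer $s(P)$ is the point of $I$ nearest to $P_2/(P_1+P_2)$. It does not depend on $(x,y)$, and $\nabla_P\Theta=b(x,y,s(P))$.

**Lemma 6.** *If $s_-$ is small enough, the following hold.*

*(i) With $z=(x,y)$, the function $b$ is $C^{1,1}_{\rm loc}$ in $z$, and $|b|+|D_z^2b|\le C\langle z\rangle^2$ uniformly in $s\in I$.*

*(ii) Let $u,v\in(0,\infty)^2$, and suppose $s=u_2v_2/(u\cdot v)\in I$. Then, with $b=b(x,y,s)$,*

$$
\big(A(x)-b\big)u\cdot\big(A(y)-b\big)v\le0 .
$$

*(iii) For $x,y\in B_R$ and $a\in\mathcal B$, there is $t\in[c,1-c]$ such that, for all $P$,*

$$
\Theta(x,y,P)\le a\cdot P+\big(tW(x,a)+(1-t)W(y,a)\big)(P_1+P_2).
$$

*Proof.* (i) The first and second derivatives of $\zeta(p/h)$ in $(p,h)$ are $O(|h|^{-1})$ and $O(h^{-2})$. For $\sigma$ in a compact subset of $(0,1)$, the integrand $\phi=h^2/\rho(\sigma)$ satisfies

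$$
|\phi|\le C\min(h^2,|h|),\quad |\phi_h|\le C\min(|h|,1),\quad |\phi_{hh}|\le C,\quad |\phi_\sigma|\le Ch^2 .
$$

Thus, on $\{h\ne0\}$, we have $|\nabla_{p,h}j|\le C\min(|h|,1)$ and $|D^2_{p,h}j|\le C$. So $j$ has a bounded Lipschitz gradient in $(p,h)$, and the same is true of $\rho$. Composing with the $r_i$ proves (i).

(ii) Normalize so that $(u_1v_1,u_2v_2)=(1-s,s)$. Write

$$
u_2/u_1=\sqrt{s/(1-s)}\,e^{-\chi},\qquad v_2/v_1=\sqrt{s/(1-s)}\,e^{\chi}.
$$

Introduce the growth rates $\omega_i=((A(x)-b)u)_i/u_i$ and $\omega_i'=((A(y)-b)v)_i/v_i$. Put $\xi=m_s\cosh\chi-\rho$ and $\eta=m_s\sinh\chi-h$. Substitution gives

$$
\frac{\omega+\omega'}2=\big(s\xi-j,\ (1-s)\xi+j\big),\qquad \frac{\omega-\omega'}2=\big(q-s\eta,\ q+(1-s)\eta\big). \tag{5}
$$

The scalar product in (ii) therefore equals

$$
(1-s)\,\omega_1\omega_1'+s\,\omega_2\omega_2'=s(1-s)(\xi^2-\eta^2)+j^2-q^2 .
$$

The $1$-Lipschitz map $t\mapsto\sqrt{t^2+m_s^2}$ sends $m_s\sinh\chi$ to $m_s\cosh\chi$ and $h$ to $\rho$. Hence $|\xi|\le|\eta|$. Together with (4), this proves (ii).

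(iii) The function $f(s)=\Theta(x,y,(1-s,s))-a\cdot(1-s,s)$ is concave. On $I$,

$$
f'(s)=(b_2-a_2)-(b_1-a_1)=(1-2s)\rho(s)+O(1).
$$

Since $|j|\le|h|$, the $O(1)$ term is bounded in terms of $R$ and $\mathcal B$ only. For small $s_-$, the maximum $\mu$ of $f$ is therefore attained at an interior point $s\in I$. At that point $b(s)=a+(\mu,\mu)$.

Choose $\chi$ in (5) so that $\eta=0$, and hence $\xi=0$. Then $\omega=(q-j,q+j)$ and $\omega'=(-q-j,-q+j)$. The Collatz–Wielandt inequality gives

$$
W(x,a)-\mu=W(x,b)\ge q-|j|,\qquad W(y,a)-\mu=W(y,b)\ge-q-|j| .
$$

Take $t=(1+\vartheta\operatorname{sgn}q)/2$. By (4), $tW(x,a)+(1-t)W(y,a)\ge\mu$, which proves (iii). ∎

### 3.2 The functional

For a solution $u$, set $P_i(x,y)=u_i(x)u_i(y)$ and $b=b(x,y,s(P))$. Define

$$
\boxed{\ \mathcal L=\iint\Theta(x,y,P)\,dx\,dy-\frac23\big(\kappa_1N_1^3+\kappa_2N_2^3\big)\ }
$$

and

$$
\mathcal D=|N'(t)|^2+\iint(b-a)^2\cdot P\,dx\,dy\ \geq 0 .
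$$

By Lemma 5, $|\mathcal L|\le C$.

**Proposition 7.** *For $0<t_1<t_2$,*

$$
\mathcal L(t_2)-\mathcal L(t_1)\ge\int_{t_1}^{t_2}\big(\mathcal D-C\,\mathrm{err}\big)\,dt. \tag{6}
$$

*At each time,*

$$
|\mathcal L-F(a)/3|\le C\sqrt{\mathcal D}, \tag{7}
$$

$$
E:=F(a^*)/3-\mathcal L\ \ge\ c|N-n|^2+c\sum_iN_i\int|W_*|u_i-C\,\mathrm{err}, \tag{8}
$$

*and, for every $a^\flat\in\mathcal B$,*

$$
(a-a^\flat)\cdot N^2\le C\int_{B_R}W(x,a^\flat)_+|u|+C\sqrt{\mathcal D}+C\,\mathrm{err}. \tag{9}
$$

*Proof.* Let $f=(A-a)u$, so that $\int f=N'$. Then

$$
\partial_tP=\varepsilon^2\Delta_{x,y}P+Q,\qquad Q_i=f_i(x)u_i(y)+u_i(x)f_i(y).
$$

*Mutation.* Fix $t>0$, and let $H_\delta$ be the kernel of $e^{\delta\varepsilon^2\Delta}$ on $\mathbb R^{2d}$. Let $Z_\delta>0$ be defined like $P$, but from $e^{\delta(A-a(t))}u(t)$. In every polynomially weighted $L^1$ space,

$$
Z_\delta=P+\delta Q+o(\delta),\qquad P(t+\delta)=H_\delta*Z_\delta+o(\delta).
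$$

Apply Jensen's inequality. Then use Lemma 6(i) and the fact that $s(P)$ does not depend on $z$. This gives

$$
\int\Theta\big(z,H_\delta*Z_\delta(z)\big)\,dz\ge\iint H_\delta(z-z')\,\Theta\big(z,Z_\delta(z')\big)\,dz\,dz'\ge\int\Theta\big(z',Z_\delta(z')\big)\,dz'-C\varepsilon^2\delta .
$$

Also $\frac d{dt}\frac23\sum_i\kappa_iN_i^3=\iint a\cdot Q$. The lower right Dini derivative of $\mathcal L$ is therefore at least

$$
\iint(b-a)\cdot Q-C\varepsilon^2 .
$$

*Selection and migration.* Write $f=(A-b)u+(b-a)u$ at both $x$ and $y$. Expanding gives the identity

$$
(b-a)\cdot Q=f(x)\cdot f(y)+(b-a)^2\cdot P-\big(A(x)-b\big)u(x)\cdot\big(A(y)-b\big)u(y).
$$

The first two terms integrate to $\mathcal D$. By Lemma 6(ii), the last term, taken with its sign, is nonnegative when $x$ and $y$ are both good. By Lemmas 5 and 6(i), the other pairs contribute $O(\mathrm{err})$. Since $\mathcal L$ and $\mathcal D$ are continuous in time, (6) follows.

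*The remaining bounds.* Since $\iint a\cdot P=a\cdot N^2=F(a)$, we have $\mathcal L-F(a)/3=\iint(b-a)\cdot P$. Cauchy–Schwarz gives (7).

Integrating Lemma 6(iii) with $a^\flat$ over $B_R\times B_R$ and using (7) gives (9). Integrating it with $a^*$ gives (8), because

$$
\tfrac13F(a^*)-a^*\cdot N^2+\tfrac23F(a)=\tfrac13\sum_i\kappa_i(N_i-n_i)^2(2N_i+n_i).
$$

In both cases Lemma 5 controls the pairs outside $B_R\times B_R$. ∎

## 4. Proof of Theorem 1(a)

By Lemma 5, after a shift in time we may assume that all constants are independent of the data and that $\mathrm{err}\le2\varepsilon^2$.

Let a bar denote the average over $[t_0,t_0+T]$, where $T\ge1$. By (6) and (8), $\bar{\mathcal D}\le E(t_0)_+/T+C\varepsilon^2$. Using (6), (7) and the convexity of $F$, we get

$$
\bar E\le\frac{F(a^*)-F(\bar a)}3+C\sqrt{\frac{E(t_0)_+}T}+C\varepsilon,\qquad E(t_0+T)\le\bar E+C\varepsilon^2T. \tag{10}
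$$

We next show that no trait can keep a substantially positive growth rate.

**Lemma 8.** *Let $e\ge0$ be a unit vector, and let $x_0$ maximize $V(x)=e\cdot A(x)e$. There is a constant $L$ such that, with $G(x)=\exp(-L|x-x_0|^2/2\varepsilon)$,*

$$
V(x_0)-e^2\cdot\bar a\le C\varepsilon+\frac1T\log\frac C{\int\min(u_1,u_2)(t_0)\,G\,dx}.
$$

*Proof.* Let $\pi=e^2$ and $g=u_1^{\pi_1}u_2^{\pi_2}$. The geometric mean is concave, and $\pi_1u_2/u_1+\pi_2u_1/u_2\ge2e_1e_2$. Therefore

$$
\partial_tg\ge\varepsilon^2\Delta g+(V-\pi\cdot a)g .
$$

Since $D^2r_i$ is bounded, $V(x)\ge V(x_0)-L^2|x-x_0|^2$ for a fixed $L$. Moreover $\varepsilon^2\Delta G=(L^2|x-x_0|^2-dL\varepsilon)G$. Hence

$$
\frac d{dt}\log\int gG\ge V(x_0)-\pi\cdot a-dL\varepsilon .
$$

Integrate in time, using $g\ge\min(u_1,u_2)$ and $\int gG\le C$. ∎

Choose $(x_0,e)$ to maximize $e\cdot(A(x)-\bar a)e$. Then $x_0$ lies in a fixed ball. With $\mathfrak m(t)=\int_{B_R}\min(u_1,u_2)$, Lemma 8 gives

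$$
\omega:=\max_xW(x,\bar a)_+\le C\varepsilon+T^{-1}\big(C/\varepsilon+|\log\mathfrak m(t_0)|\big).
$$

The point $\bar a+(\omega,\omega)$ is admissible in the definition of $a^*$. Hence $F(a^*)-F(\bar a)\le C\omega$.

First take $T$ very large. By (10), there is a time at which $E\le C\varepsilon$.

Next, (8) and Lemma 5 give $c_0>0$ such that $E(t_0)\le c_0$ implies $\mathfrak m(t_0)\ge c$, for small $\varepsilon$. For such a $t_0$, take $T=\varepsilon^{-3/2}$ in (10). This gives $E(t_0+T)\le C\sqrt\varepsilon\le c_0$, so the step can be repeated indefinitely. By (6), $E$ increases by at most $C\varepsilon^2T=C\sqrt\varepsilon$ within each step. Therefore

$$
\limsup_{t\to\infty}E(t)\le C\sqrt\varepsilon, \tag{11}
$$

and (8) proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Let $\mathcal A_\varepsilon$ be the set of all limits of translates $u(t_j+\cdot)$, with $t_j\to\infty$, of all solutions. This set is nonempty and invariant under time shifts, and it contains every nonzero steady state. Its elements are solutions defined for all $t\in\mathbb R$. They satisfy the estimates above with $\mathrm{err}=\varepsilon^2$, and $E\le C\sqrt\varepsilon$ at all times.

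It suffices to show that $\mathcal A_\varepsilon$ has only one element. That element is then stationary, and it attracts every solution by precompactness.

Set

$$
\alpha=a-a^*,\quad \pi(x)=e(x)^2,\quad \pi^k=\pi(x^k),\quad B_k=A(x^k)-a^*,\quad w=1+\operatorname{dist}(x,\Gamma_*)^2/\varepsilon .
$$

The matrix $B_k$ has eigenvalues $0$ and $-\gamma_k=-m/(e^k_1e^k_2)$, with eigenvectors $e^k$ and $e^{k\perp}$. By (ND), $|W_*|\ge c\operatorname{dist}(x,\Gamma_*)^2$.

Take smooth cutoffs $\chi_k$, equal to $1$ near $x^k$, with small disjoint supports. Define the local masses and first moments

$$
z_k=\int\chi_ku,\qquad y_k=z_k-\mu_ke^k,\qquad Y_k=\int\chi_k\,u\,(x-x^k)^{\mathsf T},\qquad \xi_k=Y_k^{\mathsf T}e^k/\mu_k .
$$

We use the following elementary fact several times.

**(∗)** If all eigenvalues of $J$ have negative real part, then every bounded solution of $y'=Jy+f$ on $\mathbb R$ satisfies $\sup|y|\le C\sup|f|$.

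### Step 1. Concentration at scale $\sqrt\varepsilon$

Let $u\in\mathcal A_\varepsilon$ and $\eta=\varepsilon+\sup_tE_+$, so that $\eta\le C\sqrt\varepsilon$. By (8),

$$
|\alpha|^2+\int\operatorname{dist}(x,\Gamma_*)^2|u|\le C\eta .
$$

Hence $z_k'=B_kz_k+O(\sqrt\eta)$, and (∗) gives $e^{k\perp}\cdot z_k=O(\sqrt\eta)$. Since $\sum_k z_k=n+O(\sqrt\eta)$ and the $e^k$ are independent, $y_k=O(\sqrt\eta)$.

By Chebyshev's inequality and Lemma 5, $\min(u_1,u_2)$ has mass at least $c$ within distance $C\sqrt\eta$ of each $x^k$. The point $x^k$ maximizes $e^k\cdot A(x)e^k$, with value $\pi^k\cdot a^*$. So Lemma 8 gives

$$
\pi^k\cdot(a^*-\bar a)\le C\varepsilon+\frac{C\eta}{\varepsilon T}.
$$

The vector $\nabla F(a^*)=3n^2$ is a nonnegative combination of the $\pi^k$, because $n_2/n_1$ lies between the ratios $e_2^k/e_1^k$. By convexity, $F(a^*)-F(\bar a)$ obeys the same bound.

Take $T=T_0/\varepsilon$ in (10), with $T_0\ge1$, and then the supremum over $t_0$:

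$$
\eta\le C\big(\eta/T_0+\sqrt{\eta\varepsilon}+T_0\varepsilon\big).
$$

A large fixed $T_0$ yields $\eta\le C\varepsilon$. Thus, at all times,

$$
\int w|u|\le C,\qquad |\alpha|+|y_k|+|Y_k|\le C\sqrt\varepsilon. \tag{12}
$$

### Step 2. The population sizes follow the mean trait

Let $u,\tilde u\in\mathcal A_\varepsilon$. A hat denotes the difference of corresponding quantities, for example $\hat u=u-\tilde u$. Set

$$
M=\sup_t\int w|\hat u| .
$$

Then $|\hat Y_k|\le C\sqrt\varepsilon M$.

**Lemma 9.** *There is a linear map $\Lambda:\mathbb R^d\to\mathbb R^2$, independent of $\varepsilon$, such that*

$$
\alpha=\Lambda\xi_1+O(\varepsilon),\qquad \hat\alpha=\Lambda\hat\xi_1+O(\varepsilon M).
$$

*It satisfies $\pi^k\cdot\Lambda\xi=0$ and $\nabla_x(\pi(x)\cdot\Lambda\xi)|_{x^k}=\mathsf K\xi$, where $\mathsf K$ is symmetric and positive semidefinite. If $\Gamma_*$ has two points, then $\Lambda=0$ and $\mathsf K=0$.*

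*Proof.* Let $(D_kY_k)_i$ be the scalar product of the $i$-th row of $Y_k$ with $\nabla r_i(x^k)$. Taylor expansion in (1) gives

$$
z_k'=(B_k-\alpha)z_k+D_kY_k+\mathcal R,\qquad Y_k'=(B_k-\alpha)Y_k+\mathcal R,\qquad \alpha=\kappa\sum_ly_l+\mathcal R .
$$

Each $\mathcal R$ is a linear functional of $u$ bounded by $C\varepsilon\int w|u|$. By (12),

$$
y'=Jy+DY+O(\varepsilon),\qquad Y_k'=B_kY_k+O(\varepsilon), \tag{13}
$$

where

$$
(Jy)_k=B_ky_k-\mu_k\operatorname{diag}\Big(\kappa\sum_ly_l\Big)e^k .
$$

*The matrix $J$ is stable.* With one point, $J=B_1-\operatorname{diag}(a^*)$ is symmetric and negative definite.

With two points, suppose $Jy=\lambda y$ with $\operatorname{Re}\lambda\ge0$. Write $y_{k,i}=\mu_ke^k_i\eta_i^k$ and $p_i^k=\mu_ke_i^k/n_i$, so that $\sum_kp_i^k=1$. Put $\beta_i=a_i^*\sum_kp_i^k\eta_i^k$ and $d_k=\eta_2^k-\eta_1^k$. Then

$$
\lambda\eta_1^k=\gamma_k\pi_2^kd_k-\beta_1,\qquad \lambda\eta_2^k=-\gamma_k\pi_1^kd_k-\beta_2 .
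$$

Subtracting gives $d_k=(\beta_1-\beta_2)/(\lambda+\gamma_k)$. Averaging over $k$ gives

$$
(1+\lambda/a_1^*)\beta_1=\sum_kp_1^k\pi_2^k\gamma_kd_k,\qquad (1+\lambda/a_2^*)\beta_2=-\sum_kp_2^k\pi_1^k\gamma_kd_k .
$$

Therefore

$$
|\beta_1|+|\beta_2|\le|\beta_1-\beta_2|\Big(1-\sum_k(p_2^k-p_1^k)\pi_2^k\Big).
$$

The last sum is positive, because $p_2^k/p_1^k$ and $\pi_2^k$ both increase strictly with $e_2^k/e_1^k$. Hence $\beta=0$ and $d_k=0$. So $\sum_k y_k=0$ with each $y_k$ parallel to $e^k$, which forces $y=0$.

*The quasi-static relation.* Apply (∗) to the $e^{k\perp}$ component of the second equation in (13). This gives $Y_k=\mu_ke^k\xi_k^{\mathsf T}+O(\varepsilon)$ and $Y_k'=O(\varepsilon)$. Applying (∗) to $y+J^{-1}DY$ then gives

$$
B_ky_k-\mu_k\alpha e^k+\mu_k\operatorname{diag}\big(\nabla r_i(x^k)\cdot\xi_k\big)e^k=O(\varepsilon). \tag{14}
$$

Take the scalar product with $e^k$. Since $\sum_i\pi_i^k\nabla r_i(x^k)=\nabla W_*(x^k)=0$, we get $\pi^k\cdot\alpha=O(\varepsilon)$. With two points the $\pi^k$ are independent, so $\alpha=O(\varepsilon)$.

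With one point, write $(\pi_1,\pi_2)=\pi(x^1)$ and $\ell=\nabla(r_2-r_1)(x^1)$. Then $\alpha=(\alpha_2-\alpha_1)(-\pi_2,\pi_1)+O(\varepsilon)$. Divide row $i$ of (14) by $n_i$ and subtract the two rows:

$$
\Big(1+\gamma_1\Big(\frac{\pi_1}{a_2^*}+\frac{\pi_2}{a_1^*}\Big)\Big)(\alpha_2-\alpha_1)=\ell\cdot\xi_1+O(\varepsilon).
$$

So $\Lambda\xi=c\,(\ell\cdot\xi)(-\pi_2,\pi_1)$ with $c>0$. Since $\pi_2(x)$ is an increasing function of $r_2(x)-r_1(x)$, the matrix $\mathsf K$ is a nonnegative multiple of $\ell\ell^{\mathsf T}$.

*Differences.* Subtracting the equations for $u$ and $\tilde u$ gives (13) for $(\hat y,\hat Y)$, with errors $O(\sqrt\varepsilon|\hat y|+\varepsilon M)$. By (∗), $\hat y=O(\sqrt\varepsilon M)$. The errors are therefore $O(\varepsilon M)$, and the preceding argument applies unchanged. ∎

### Step 3. Energy estimates

For $v:\mathbb R^d\to\mathbb R^2$, set $[v]^2=w|v|^2+\varepsilon^{-1}|e(x)^\perp\cdot v|^2$, and

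$$
\|v\|^2=\varepsilon^{d/2}\int w^{d+2}|v|^2,\qquad \mathcal N(v)^2=\varepsilon^{d/2}\int w^{d+2}\big(\varepsilon|\nabla v|^2+[v]^2\big).
$$

Cauchy–Schwarz and Nash's inequality, rescaled by $\sqrt\varepsilon$, give for every $\delta>0$

$$
\int w|v|\le C\|v\|,\qquad \|v\|^2\le\delta\,\mathcal N(v)^2+C_\delta\|v\|_{L^1}^2. \tag{15}
$$

The spectral gap of $A(x)-a^*$ is at least $2m$, so

$$
v\cdot(a^*-A)v\ge c\varepsilon[v]^2-C\varepsilon|v|^2 .
$$

By Lemma 9, $|\alpha|\le C\sqrt\varepsilon$ and $|\pi(x)\cdot\alpha|\le C\varepsilon\sqrt w$. Decomposing along $e$ and $e^\perp$ gives

$$
|v\cdot\alpha v'|\le C\varepsilon\big([v]\,|v'|+|v|\,[v']\big).
$$

The same holds for $\hat\alpha$, with an extra factor $M$.

Now use the time $\tau=\varepsilon t$. Multiply (1) by $w^{d+2}u$ and integrate, using $|\nabla w|^2\le4w/\varepsilon$. This gives

$$
\frac d{d\tau}\|u\|^2+c\,\mathcal N(u)^2\le C\|u\|^2 .
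$$

The difference solves $\partial_t\hat u=\varepsilon^2\Delta\hat u+(A-a)\hat u-\hat\alpha\tilde u$. In the same way,

$$
\frac d{d\tau}\|\hat u\|^2+c\,\mathcal N(\hat u)^2\le C\|\hat u\|^2+CM\big(\mathcal N(\hat u)\|\tilde u\|+\|\hat u\|\mathcal N(\tilde u)\big). \tag{16}
$$

For fixed $\varepsilon$, the norms $\|u\|$ and $\|\hat u\|$ are bounded on $\mathbb R$ by Gaussian decay. So (15) and Gronwall's lemma give, for all $\tau$,

$$
\|u\|^2+\int_\tau^{\tau+1}\mathcal N(u)^2\le C,\qquad \|\hat u\|^2+\int_\tau^{\tau+1}\mathcal N(\hat u)^2\le CM^2. \tag{17}
$$

The first bound also holds for $\tilde u$. Returning to (16), we get $\frac d{d\tau}\|\hat u\|^2\le CM^2(1+\mathcal N(\tilde u))$. Hence, for $0<\delta\le1$,

$$
\|\hat u(0)\|^2\le\frac1\delta\int_{-\delta}^0\|\hat u\|^2\,d\tau+CM^2\sqrt\delta. \tag{18}
$$

### Step 4. The rescaled solutions become Gaussian

Suppose that, along a sequence $\varepsilon\to0$, there are distinct $u,\tilde u\in\mathcal A_\varepsilon$. Then $M>0$. Shift time so that

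$$
\int w|\hat u(0)|\ge M/2. \tag{19}
$$

Fix $k$. Let $\mathsf S=(-\frac12D^2W_*(x^k))^{1/2}$, and let $G$ be the centred Gaussian density with covariance $\mathsf S^{-1}$. With $x=x^k+\sqrt\varepsilon X$, set

$$
U_\varepsilon(\tau,X)=\varepsilon^{d/2}\,e(x)\cdot u,\qquad Z_\varepsilon(\tau,X)=\varepsilon^{(d-1)/2}\,e(x)^\perp\cdot u .
$$

By (17), $U_\varepsilon$ is locally bounded in $L^2_\tau H^1_X$, and $Z_\varepsilon$ is locally bounded in $L^2$. Project (1) on $e(x)$ and use Lemma 9:

$$
\partial_\tau U_\varepsilon=\Delta U_\varepsilon-\big(X\cdot\mathsf S^2X+X\cdot\mathsf K\xi_k/\sqrt\varepsilon+\lambda_\varepsilon\big)U_\varepsilon-c_\varepsilon Z_\varepsilon+o(1)\quad\text{in }L^2_{\rm loc}. \tag{20}
$$

Here $\lambda_\varepsilon=\pi^k\cdot\alpha/\varepsilon$ and $c_\varepsilon=e^k\cdot\alpha e^{k\perp}/\sqrt\varepsilon$ are bounded functions of $\tau$. Projecting on $e(x)^\perp$ gives $\gamma_kZ_\varepsilon+c_\varepsilon U_\varepsilon\to0$ in distributions.

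By the Aubin–Lions lemma, $U_\varepsilon\to U\ge0$ in $L^2_{\rm loc}$ along a subsequence. The weight in (17) controls the tails. Hence $\int U=\mu_k$, and

$$
\xi_k/\sqrt\varepsilon\to\xi:=\mu_k^{-1}\int XU\,dX\quad\text{in }L^2_{\rm loc}(\mathbb R).
$$

By Lemma 9, $c_\varepsilon$ then converges strongly in $L^2_{\rm loc}$ to a bounded function $c_\infty$, which depends linearly on $\xi$. Thus $c_\varepsilon Z_\varepsilon\rightharpoonup-c_\infty^2U/\gamma_k$. For some bounded function $\lambda(\tau)$, we obtain

$$
\partial_\tau U=\Delta U-\big(X\cdot\mathsf S^2X+X\cdot\mathsf K\xi+\lambda\big)U\qquad\text{on }\mathbb R\times\mathbb R^d. \tag{21}
$$

We claim that $U=\mu_kG$. Let $\beta$ be the bounded solution on $\mathbb R$ of $\mathsf S\beta'=2\mathsf S^2\beta+\mathsf K\xi$. Let $f(\tau,\cdot)$ be the probability density proportional to

$$
U\exp\big(-\tfrac12(X-\beta)\cdot\mathsf S(X-\beta)\big).
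$$

By (21), $f$ solves the Ornstein–Uhlenbeck equation

$$
\partial_\tau f=\Delta f+2\operatorname{div}\big(\mathsf S(X-\beta)f\big),
$$

and its second moments are bounded on $\mathbb R$. Letting the initial time tend to $-\infty$ in the explicit solution shows that $f$ is Gaussian with covariance $(2\mathsf S)^{-1}$. So $U/\mu_k$ is Gaussian with covariance $\mathsf S^{-1}$.

The first moment of (21) now reads

$$
\mathsf S\xi'=-(2\mathsf S^2+\mathsf K)\,\xi. \tag{22}
$$

Both $\mathsf S$ and $2\mathsf S^2+\mathsf K$ are positive definite. Hence the only solution of (22) that is bounded on $\mathbb R$ is $\xi=0$.

It follows that $U=\mu_kG$, $\lambda=-\operatorname{tr}\mathsf S$, $c_\varepsilon\to0$ in $L^2_{\rm loc}$, and $Z_\varepsilon\rightharpoonup0$. The same conclusions hold for $\tilde u$.

### Step 5. The rescaled difference vanishes

By (17), the functions $\hat U_\varepsilon/M$ and $\hat Z_\varepsilon/M$ obey the same bounds as $U_\varepsilon$ and $Z_\varepsilon$. They satisfy (20), with the coefficients of $u$, plus the source term

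$$
-M^{-1}\big(X\cdot\mathsf K\hat\xi_k/\sqrt\varepsilon+\hat\lambda_\varepsilon\big)\tilde U_\varepsilon-M^{-1}\hat c_\varepsilon\tilde Z_\varepsilon .
$$

Its coefficients are locally bounded by Lemma 9.

As before, $\hat U_\varepsilon/M\to V$ in $L^2_{\rm loc}$ along a subsequence. Likewise $\hat\xi_k/(\sqrt\varepsilon M)$ converges to $\sigma:=\mu_k^{-1}\int XV$, and $\hat c_\varepsilon/M$ converges strongly. Since $\hat y=O(\sqrt\varepsilon M)$, we have $\int V=0$.

Both terms involving $Z$ vanish in the limit, because $c_\varepsilon\to0$ and $\tilde Z_\varepsilon\rightharpoonup0$. So $V\in L^\infty(\mathbb R;L^2)$ solves

$$
\partial_\tau V=\big(\Delta-X\cdot\mathsf S^2X+\operatorname{tr}\mathsf S\big)V-\mu_k\big(X\cdot\mathsf K\sigma+\hat\lambda(\tau)\big)G
$$

for some bounded $\hat\lambda$.

Expand $V$ in the Hermite eigenfunctions of this harmonic oscillator. The modes of degree at least two are unforced, damped and bounded on $\mathbb R$, so they vanish. The mode of degree zero then vanishes because $\int V=0$. Thus $V=\mu_k(X\cdot\mathsf S\sigma)G$, and $\sigma$ solves (22). Hence $V=0$.

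This holds near each $x^k$. We now estimate $M^{-2}\int_{-1}^0\|\hat u\|^2d\tau$. By (17), the $e^\perp$ component contributes $O(\varepsilon)$, and the region $\{w>L\}$ contributes $O(1/L)$. The remaining part tends to zero for each fixed $L$. Therefore

$$
M^{-2}\int_{-1}^0\|\hat u\|^2d\tau\to0 .
$$

Since $\delta$ in (18) is arbitrary, $\|\hat u(0)\|/M\to0$. This contradicts (15) and (19), and proves Theorem 1(b). ∎

## 6. Proof of Corollary 2

Put $\nu_i=(a_i^*-\bar r_i)/g_i$. These numbers are positive because $W_*\le0$. We have $\det(a^*-A)=g_1g_2f-m^2$, where

$$
f(x)=(\nu_1+|x-O_1|^2)(\nu_2+|x-O_2|^2).
$$

So $\Gamma_*$ is the set of minimizers of $f$. At these points, $D^2W_*$ is nondegenerate exactly when $D^2f$ is.

The case $\theta=0$ is immediate, so let $\theta>0$. The minimizers lie on the line $O_1O_2$, and the transverse Hessian is positive. On that line, place $O_1$ at $-\theta$ and $O_2$ at $\theta$. Then

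$$
f=x^4+(\nu_1+\nu_2-2\theta^2)x^2+2\theta(\nu_2-\nu_1)x+\text{const}.
$$

If the minimizer is unique and nondegenerate, (ND) follows from Lemma 4.

Otherwise $f-\min f=(x^2-x_0^2)^2$ for some $x_0\ge0$, because $f$ has no cubic term. Comparing coefficients and using $\min f=m^2/(g_1g_2)$ gives $\nu_1=\nu_2=\nu$ and $x_0^2=\theta^2-\nu$. The vectors $e(\pm x_0)$ are proportional to $(m,\,2g_1\theta(\theta\pm x_0))$. By Lemma 4, (ND) can fail only if $n$ is parallel to one of them. This is condition (2).

The model of [1] has $g_i=\frac12$, $\kappa_i=1$, $\bar r_1=\bar r_2$, $m=\delta$ and $m_D=2\theta^2$. In that case the parallelism condition reduces to $\delta=\theta^2=m_D/2$.

For all other $\delta$, uniqueness forces $\varphi^\varepsilon$ to be mirror-symmetric, so $N_1=N_2$. Then $\varphi^\varepsilon$ is a positive eigenfunction of $-(\varepsilon^2\Delta+A)$ with eigenvalue $-N_1$. Hence $N_1=N_2=-\lambda$. ∎

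## 7. Proof of Theorem 3

Lemma 5 applies uniformly in $\varepsilon$. By (6), for each $T$,

$$
\int_0^{T/\varepsilon}\mathcal D\,dt\le C_T,\qquad\text{and hence}\qquad \varepsilon\int_0^{T/\varepsilon}|a'(t)|\,dt\le C_T\sqrt\varepsilon. \tag{23}
$$

From now on, regard all quantities as functions of $\tau$. Pass to a subsequence along which $\mathcal D^\varepsilon(\tau)\to0$ a.e. and $a^\varepsilon$ generates a Young measure $\nu_\tau$. Let $a(\tau)$ be the mean of $\nu_\tau$, and set

$$
\overline W(\tau,x)=\int W(x,\cdot)\,d\nu_\tau .
$$

By convexity, $\overline W(\tau,x)\ge W(x,a(\tau))$.

**Step 1: the logarithmic limit.** The Feynman–Kac formula gives $u^\varepsilon(\tau,x)=\mathbb E\,v(\tau)$, where

$$
\varepsilon v'(\sigma)=\big(A(\gamma(\sigma))-a^\varepsilon(\sigma)\big)v,\qquad v(0)=u^\varepsilon(0,\gamma(0)),\qquad \gamma(\sigma)=x+\sqrt{2\varepsilon}\,\mathbf B_{\tau-\sigma},
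$$

and $\mathbf B$ is a Brownian motion.

Consider this ODE along deterministic continuous paths $\gamma^\varepsilon$ that converge uniformly to $\gamma$, with $\tau^\varepsilon\to\tau$. We claim that

$$
\varepsilon\log v_i(\tau^\varepsilon)\to U^0(\gamma(0))+\int_0^\tau\overline W(\sigma,\gamma(\sigma))\,d\sigma. \tag{24}
$$

Given $\delta>0$, choose a smooth path $\tilde\gamma$ such that $|r_i(\gamma^\varepsilon)-r_i(\tilde\gamma)|\le\delta$ for small $\varepsilon$. The vector $\tilde e=e(\tilde\gamma,a^\varepsilon)$ satisfies $|\tilde e_i'|\le k\,\tilde e_i$, where $k=C_{\tilde\gamma}(1+|da^\varepsilon/d\sigma|)$. Thus

$$
\exp\Big(\frac1\varepsilon\int_0^\sigma\big(W(\tilde\gamma,a^\varepsilon)\pm\delta\pm\varepsilon k\big)\Big)\,\tilde e(\sigma)
$$

are a supersolution and a subsolution of the cooperative ODE. By (23), $\varepsilon\int k\to0$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (24).

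The functionals $\varepsilon\log v_i$ are uniformly bounded above. We use Varadhan's lemma in the following form [13]. Suppose a family of laws satisfies a large deviation principle with good rate function $\mathcal I$. Suppose also that $\Phi_\varepsilon\le C$, and that $\Phi_\varepsilon(\omega_\varepsilon)\to\Phi(\omega)$ whenever $\omega_\varepsilon\to\omega$. Then $\varepsilon\log\mathbb E\,e^{\Phi_\varepsilon/\varepsilon}\to\sup(\Phi-\mathcal I)$.

Together with Schilder's theorem, this shows that $\varepsilon\log u_i^\varepsilon(\tau^\varepsilon,x^\varepsilon)$ tends to

$$
U(\tau,x)=\sup_{\gamma(\tau)=x}\Big\{U^0(\gamma(0))+\int_0^\tau\Big(\overline W(\sigma,\gamma)-\tfrac14|\dot\gamma|^2\Big)d\sigma\Big\} \tag{25}
$$

whenever $(\tau^\varepsilon,x^\varepsilon)\to(\tau,x)$. So $U$ is continuous and the convergence is locally uniform. The mass bound gives $U\le0$.

**Step 2: strong convergence of $a^\varepsilon$.** Let $\Gamma_\tau=\{U(\tau,\cdot)=0\}$. For $x\in\Gamma_\tau$ and $h>0$, formula (25) gives

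$$
0\ge U(\tau+h,x)\ge\int_\tau^{\tau+h}\overline W(\sigma,x)\,d\sigma .
$$

The function $\overline W$ is locally Lipschitz in $x$, uniformly in $\tau$. Hence almost every $\tau$ is a Lebesgue point for all $x$ at once. For such $\tau$, we have $W(\cdot,a(\tau))\le0$ on $\Gamma_\tau$.

On $B_R$, the density $u^\varepsilon(\tau)$ tends to zero uniformly outside any neighbourhood of $\Gamma_\tau$. So, for a.e. $\tau$, inequality (9) gives

$$
\limsup_{\varepsilon\to0}\ (a^\varepsilon(\tau)-a^\flat)\cdot N^\varepsilon(\tau)^2\le0\quad\text{for all }a^\flat\in\mathcal B\text{ with }W(\cdot,a^\flat)\le0\text{ on }\Gamma_\tau. \tag{26}
$$

Take $a^\flat=a(\tau)$ and put $N_i=a_i/\kappa_i$. Fatou's lemma and the weak convergence $a^\varepsilon\rightharpoonup a$ yield

$$
\limsup_{\varepsilon\to0}\int_0^T\sum_i\kappa_i(N_i^\varepsilon-N_i)^2(N_i^\varepsilon+N_i)\,d\tau\le0 .
$$

Thus $a^\varepsilon\to a$ strongly, and a.e. along a further subsequence. Consequently $\overline W=W(x,a(\tau))$, and (25) is the Lax–Oleinik formula.

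**Step 3: properties of $a(\tau)$.** Inequality (26) now becomes

$$
\nabla F(a(\tau))\cdot(a^\flat-a(\tau))\ge0. \tag{27}
$$

The point $a(\tau)$ stays away from the upper edges of $\mathcal B$. By convexity, (27) gives $a(\tau)=a^{\Gamma_\tau}$.

By (6) and (7), $F(a(\tau))$ is nondecreasing outside a null set. It cannot vanish on an initial interval, because (25) would then give $U(\tau,x_0)\ge\tau W(x_0,0)>0$. Hence $a(\tau)\ne0$ for a.e. $\tau$, so $\Gamma_\tau$ meets $\overline{B_R}$. By continuity, $\max U(\tau,\cdot)=0$ for all $\tau$.

Finally, let $\bar a_\tau$ be the average of $a$ over $[0,\tau]$. Constant paths in (25) give

$$
0\ge U^0(x)+\tau W(x,\bar a_\tau).
$$

So every limit point of $\bar a_\tau$ is admissible in the definition of $a^*$. By convexity and monotonicity, $\lim_{\tau\to\infty}F(a(\tau))\ge F(a^*)$. On the other hand, (27) with $a^\flat=a^*$ gives

$$
F(a^*)-F(a(\tau))\ge c\,|a(\tau)-a^*|^2 .
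$$

Hence $a(\tau)\to a^*$. ∎
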